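\documentclass{amsart}
\usepackage{fullpage,amssymb}
\newcommand{\dbar}{{\overline{\partial}}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bO}{\mathcal{O}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{rhp}{Riemann-Hilbert Problem}
\newtheorem{dbp}{$\dbar$ Problem}
\newtheorem{condition}{Condition}

\title[Varying weights of low smoothness]{Sharp Plancherel-Rotach asymptotics and a criterion for edge universality for varying weights of low smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study polynomials orthogonal with respect to $e^{-nV(x)}\,dx$ when $V$ has little smoothness. If the equilibrium measure is regular and $V$ is of class $C^s$ with $3/2<s\le3$, we prove Plancherel-Rotach asymptotics in the whole plane with error $\bO(n^{1-2s/3})$. For two Lipschitz derivatives this is $\bO(n^{-1})$, the rate known for analytic fields, in place of the rate $\bO(n^{-1/3}\log n)$ of McLaughlin and Miller. The rate is optimal for every $s$, and the asymptotics fail for $s=3/2$. We also characterize edge universality. At a square-root edge $\beta$ of a locally H\"older field, the Airy kernel appears if and only if $V$ differs from an affine function by $o(|x-\beta|^{3/2})$. Nothing is assumed there about the rest of the equilibrium measure.
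\end{abstract}

\maketitle

\section{Introduction}
Let $V:\R\to\R$ be a continuous external field with $V(x)/\log(1+x^2)\to+\infty$ as $|x|\to\infty$. For each positive integer $n$, let $p_0,p_1,\dots$ be the polynomials orthonormal with respect to the varying weight $e^{-nV(x)}\,dx$. We write $p_j=\kappa_j\pi_j$ with $\pi_j$ monic and $\kappa_j>0$, suppressing the dependence on $n$. Our subject is the Plancherel-Rotach problem: to describe $p_n$ and $p_{n-1}$ throughout $\C$ as $n\to\infty$. A weight $e^{-NV}$ with $N=cn$ is included by replacing $V$ with $cV$.

For analytic fields the problem was solved by Bleher and Its \cite{BI} in the quartic case and by Deift, Kriecherbauer, McLaughlin, Venakides and Zhou \cite{DKMVZ} in general. The error is $\bO(n^{-1})$ when the equilibrium measure is regular. McLaughlin and Miller \cite{MM}, extending their work on the circle \cite{MMcircle}, replaced analyticity by two Lipschitz derivatives and obtained the error $\bO(n^{-1/3}\log n)$. To our knowledge this is still the best result for general nonanalytic fields that covers the endpoints of the support. Away from the endpoints less smoothness is known to suffice. Totik \cite{Totik} obtained asymptotics off the support (see \cite{DY} for recent extensions), and Levin and Lubinsky \cite{LLbook} obtained them in its interior for convex fields with a H\"older derivative. For fixed weights of Jacobi type the $\dbar$ method has been refined in \cite{Yattselev,Trogdon}.

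The purpose of this paper is to determine how much smoothness the full Plancherel-Rotach description needs on the H\"older scale, and to find the true size of the error.

\subsection{Application to random matrices}
Under the probability law proportional to $e^{-n\operatorname{Tr}V(\mathbf X)}\,d\mathbf X$ on $n\times n$ Hermitian matrices, the eigenvalues form a determinantal process with kernel
\[
K_n(x,y)=e^{-n(V(x)+V(y))/2}\sum_{j=0}^{n-1}p_j(x)p_j(y).
\]
Edge universality is the convergence of $K_n$, rescaled at an end of the spectrum, to
\[
K_{\Ai}(\zeta,\eta)=\frac{\Ai(\zeta)\Ai'(\eta)-\Ai'(\zeta)\Ai(\eta)}{\zeta-\eta}.
\]
The associated law of the largest eigenvalue is the Tracy-Widom distribution $F_{\mathrm{TW}}(x)=\det(1-K_{\Ai}|_{L^2(x,\infty)})$ \cite{TW}.

Bulk universality is known under very weak hypotheses \cite{LLbulk}, and we do not discuss it. At the edge, universality was proved in \cite{MM} for regular fields with two Lipschitz derivatives. Bourgade, Erd\H{o}s and Yau \cite{BEY} treated beta ensembles with regular one-interval $C^4$ fields. Levin and Lubinsky \cite{LLedge} showed, under hypotheses on the equilibrium measures, that edge universality is equivalent to ratio asymptotics for Christoffel functions; see also the survey \cite{Lub}. For a fixed measure, Eichinger, Luki\'c and Woracek \cite{ELW} found local necessary and sufficient conditions for bulk and hard edge universality. Theorem~\ref{thm:edge} below is a statement of that kind for the soft edge of a varying weight.

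\subsection{Essence of the method}
As in \cite{MM}, we leave the real axis by a nonanalytic extension built from differences (compare \cite{Dynkin}), and we control the error through a $\dbar$ problem. Two things are done differently. First, we extend $V$ itself and evaluate the Airy parametrix of \cite{DKMVZ} at the resulting nonanalytic Langer variable. The defect of analyticity is then a second difference of $V'$, and its leading contribution cancels. Second, we measure the error in a frame adapted to the endpoints. Near an endpoint the parametrix has size $n^{1/6}$, and the frame avoids the loss of $n^{1/3}$ caused by conjugating with it.

The criterion for universality needs no Riemann-Hilbert problem. We use the normal family approach of Levin and Lubinsky \cite{LLedge} and show directly that the rescaled spaces of weighted polynomials converge to the Airy space. The approximating polynomials come from a discretization of the equilibrium measure in the spirit of \cite{Totik}. It may lose any fixed power of the rescaled variable, because the loss can be repaired by deleting finitely many zeros.

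\subsection{The equilibrium measure and associated quantities}
Let $\mu$ be the probability measure minimizing $\iint\log|x-y|^{-1}d\mu(x)\,d\mu(y)+\int V\,d\mu$, and let $J$ be its compact support. Put
\[
g(z)=\int\log(z-t)\,d\mu(t),\qquad \theta(x)=2\pi\mu([x,\infty)).
\]
It is standard \cite[Chapter I]{ST} that $\mu$ has no atoms, and that for a real constant $\ell$ the function $u:=2\re g-\ell$ is continuous in $\C$ and satisfies
\begin{equation}\label{eq:EL}
\phi:=V-u\ge0\ \text{ on }\R,\qquad \phi=0\ \text{ on }J.
\end{equation}
These conditions characterize $\mu$. The boundary values of $g$ are $2g_\pm=u+\ell\pm i\theta$.

Suppose that $J$ is a finite union of intervals, and let $d(z)$ be the distance from $z$ to the set of their endpoints. By \cite[Section 4.2]{DKMVZ} there is a unique matrix $\mathbf M(z)=\mathbb I+\mathbf M^{(1)}z^{-1}+\bO(z^{-2})$, analytic off the convex hull of $J$, such that
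\begin{equation}\label{eq:M}
\mathbf M_+=\mathbf M_-\begin{pmatrix}0&1\\-1&0\end{pmatrix}\text{ on }J,\qquad
\mathbf M_+=\mathbf M_-e^{-in\theta\sigma_3}\text{ on }\R\setminus J,\qquad
\|\mathbf M\|\le C(1+d^{-1/4}).
\end{equation}
It has determinant $1$, and $C$ does not depend on $n$. We call its columns $\mathbf m_1,\mathbf m_2$. If $J=[\alpha,\beta]$, then
\[
M_{11}=M_{22}=\frac{\gamma+\gamma^{-1}}2,\qquad M_{12}=-M_{21}=\frac{\gamma-\gamma^{-1}}{2i},\qquad \gamma=\Big(\frac{z-\beta}{z-\alpha}\Big)^{1/4}.
\]
For several intervals $\mathbf M$ is given by theta functions.

\subsection{Assumptions on the external field}
The growth condition and the following condition are in force throughout.
\setcounter{condition}{-1}
\begin{condition}[Continuity]\label{c0}
$V$ is locally H\"older continuous on $\R$.
\end{condition}
The next two conditions are used for the global asymptotics.
\begin{condition}[Regular equilibrium measure]\label{c1}
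$J$ is a finite union of disjoint nondegenerate intervals, $d\mu\ge c\sqrt{d(x)}\,dx$ on $J$ for some $c>0$, and $\phi>0$ on $\R\setminus J$.
\end{condition}
\begin{condition}[Smoothness]\label{c2}
For some small $\rho_0>0$, $V$ is $C^1$ within distance $\rho_0$ of $J$. The modulus of continuity $\omega$ of $V'$ on that set, and its modulus of continuity $\omega_*$ on $\{d(x)\le\rho_0\}$, satisfy
\[
\lim_{t\downarrow0}\omega(t)\log t=0,\qquad \int_0^1\omega_*(t)\,t^{-3/2}\,dt<\infty .
\]
\end{condition}
For $s=j+\nu$ with $j$ an integer and $0<\nu\le1$, we write $V\in C^s$ if $V^{(j)}$ is H\"older continuous with exponent $\nu$ near $J$. Thus $C^3$ means two Lipschitz derivatives. Condition~\ref{c2} holds if $V\in C^s$ with $s>3/2$. The hypotheses of \cite{MM} imply Condition~\ref{c1}, and so does convexity of such a field (see the Appendix).

For universality we replace Conditions~\ref{c1} and \ref{c2} by a condition at a single point $\beta$.
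\begin{condition}[Square-root edge]\label{c3}
For some $\epsilon_0,c,C>0$ we have $\mu((\beta,\beta+\epsilon_0))=0$ and
\[
c\sqrt{\beta-x}\,dx\le d\mu\le C\sqrt{\beta-x}\,dx\quad\text{on }(\beta-\epsilon_0,\beta).
\]
\end{condition}

\subsection{Statement of results}
For $z=x+iy$ near $J$ define
\begin{equation}\label{eq:ext}
\tilde V(z)=V(x)+\tfrac i2\big[V(x+y)-V(x-y)\big]-\tfrac12\big[V(x+y)-2V(x)+V(x-y)\big],\qquad \Phi=\tilde V+\ell-2g .
\end{equation}
Near a right endpoint $\beta$ of $J$, and for $\pm y>0$, put
\[
\xi=\tfrac n2\big(\Phi(z)\pm i\theta(\beta)\big),\qquad \zeta=\big(\tfrac32\xi\big)^{2/3}.
\]
The branch is chosen so that $\zeta/(z-\beta)$ has small argument (Lemma~\ref{lem:ext}). Finally let
\[
\delta_n=n^{-2/3},\qquad r(z)=\min\{1,\max\{d(z),\delta_n\}\},\qquad
\mathbf p_n(z)=e^{-ng(z)}\begin{pmatrix}\pi_n(z)\\-2\pi i\,e^{n\ell}\kappa_{n-1}^2\pi_{n-1}(z)\end{pmatrix}.
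\]
The lower half-plane follows from the upper one by conjugation, and left endpoints follow from right ones by the reflection $V(x)\mapsto V(-x)$.

\begin{theorem}\label{thm:main}
Assume Conditions~\ref{c0}--\ref{c2}. There is $\rho>0$ such that the following hold as $n\to\infty$, uniformly for $z=x+iy$ with $y\ge0$.
\begin{itemize}
\item[1.] If $d(z)\ge\rho$, then $\mathbf p_n=\mathbf m_1+e^{n\Phi}\mathbf m_2+\bO(\Delta_n(z))$, where the second term is present only when $x\in J$ and $y\le\rho$.
\item[2.] If $|z-\beta|\le\rho$ for a right endpoint $\beta$, then with $a=\zeta^{1/4}\Ai(\zeta)$ and $a'=\zeta^{-1/4}\Ai'(\zeta)$,
\[
\mathbf p_n=\sqrt\pi\,e^{\xi}\Big[(a-a')\,\mathbf m_1-ie^{-in\theta(\beta)}(a+a')\,\mathbf m_2\Big]+\bO\big(\Delta_n(z)\,r(z)^{-1/4}\big).
\]
\item[3.] The leading coefficients satisfy
\[
e^{-n\ell}\kappa_n^{-2}=-2\pi iM^{(1)}_{12}+\bO(\Delta_n(\infty)),\qquad
e^{n\ell}\kappa_{n-1}^2=-\frac{M^{(1)}_{21}}{2\pi i}+\bO(\Delta_n(\infty)).
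\]
\end{itemize}
Here one may always take
\begin{equation}\label{eq:Dgen}
\Delta_n(z)=\frac1n+\omega(1/n)\log n+\int_0^{\delta_n}\omega_*(t)\,t^{-3/2}\,dt,
\end{equation}
which tends to zero. If $V\in C^s$, one may take, with $r=r(z)$ and $r(\infty)=1$,
\begin{equation}\label{eq:Ds}
\Delta_n(z)=\begin{cases}
n^{-2(s-1)/3}\,r^{-1/2},&3/2<s<5/2,\\
n^{-1}r^{-1/2}\log(2r/\delta_n),&s=5/2,\\
n^{-1}r^{s-3},&5/2<s\le3.
\end{cases}
\end{equation}
In particular $\Delta_n(z)=\bO(n^{1-2s/3})$ uniformly in $z$.
\end{theorem}

The factor $r^{-1/4}$ is the envelope of the leading term on $J$, so $\Delta_n$ is a relative error. For $s=3$ it equals $1/n$ everywhere. Away from the endpoints it is $\bO(1/n)$ as soon as $s>5/2$.

\begin{theorem}\label{thm:sharp}
Let $V_0(x)=2x^2$ and $V_s(x)=2x^2+(x-1)_+^s$, where $3/2\le s\le3$. These convex fields have the same $\mu$ and $\ell$, with $J=[-1,1]$, and $V_s\in C^s$. For some $c>0$ and all large $n$,
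\begin{equation}\label{eq:sharp}
\frac{\pi_n(1;V_s)}{\pi_n(1;V_0)}\ge1+c\,n^{1-2s/3},\qquad
\frac{\kappa_n(V_s)}{\kappa_n(V_0)}\ge1+c\,n^{-2(s-1)/3}.
\end{equation}
Moreover, the error in the formula for $\kappa_n$ in Theorem~\ref{thm:main} has exact order $n^{-1}$ for $V_0$, and exact order $n^{-1}\log n$ for some convex $V\in C^{5/2}$.
\end{theorem}

The leading terms on $J$, and those in part 3, depend only on $\mu$ and $\ell$. Hence \eqref{eq:Ds} has the optimal order, both at the endpoints and at infinity, for every $s\in(3/2,3]$, and the asymptotic formulae are false in $C^{3/2}$. We do not settle whether the logarithmic condition on $\omega$ is necessary.

\begin{theorem}\label{thm:edge}
Assume Conditions~\ref{c0} and \ref{c3}, and for large $n$ define $t_n$ by $n\mu([\beta-t_n,\beta])=2/(3\pi)$. The following are equivalent.
\begin{itemize}
\item[(a)] There is an affine function $L$ with $V(x)-L(x)=o(|x-\beta|^{3/2})$ as $x\to\beta$.
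\item[(b)] $t_nK_n(\beta+t_n\zeta,\beta+t_n\eta)\to K_{\Ai}(\zeta,\eta)$ locally uniformly on $\R^2$.
\item[(c)] The limit in \textup{(b)} holds with $t_n$ replaced by some sequence comparable to $n^{-2/3}$.
\end{itemize}
\end{theorem}

For example, (a) holds if $V$ is twice differentiable at the one point $\beta$, and it fails for $V_{3/2}$. The support may have infinitely many components, and $\mu$ may be singular away from $\beta$. At the top of the spectrum the same local hypothesis also yields the Plancherel-Rotach profile.

\begin{theorem}\label{thm:TW}
Assume Conditions~\ref{c0} and \ref{c3}, statement \textup{(a)}, and $\phi>0$ on $(\beta,\infty)$. Let $L'$ be the slope of $L$. Then $\mathbf{Prob}(\lambda_{\max}\le\beta+t_nx)\to F_{\mathrm{TW}}(x)$ for every real $x$, and locally uniformly in $\C$,
\[
\frac{p_n(\beta+t_n\zeta)}{p_n(\beta)}\,e^{-nL't_n\zeta/2}\to\frac{\Ai(\zeta)}{\Ai(0)}.
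\]
\end{theorem}

\subsection{Notation}
Matrices and vectors are boldface, except for $\mathbb I$ and $\sigma_3=\operatorname{diag}(1,-1)$. We write $\dbar=\frac12(\partial_x+i\partial_y)$, and $dA$ is area measure. Upper and lower signs refer to $y>0$ and $y<0$. The positive constants $c,C$ do not depend on $n$ or $z$, and $\asymp$ means comparability. For a polynomial $P$, $\|P\|^2=\int|P|^2e^{-nV}dx$. We put $y_j(\zeta)=e^{2\pi ij/3}\Ai(e^{2\pi ij/3}\zeta)$, so that $y_0+y_1+y_2=0$. For the asymptotics and zeros of Airy functions we refer to \cite[Chapter 11]{Olver}.

\section{Orthogonal Polynomials, Equilibrium Measures, and a Riemann-Hilbert Problem}
\subsection{A weighted polynomial inequality}
The following lemma is of a familiar type and uses only Condition~\ref{c0}.

\begin{lemma}\label{lem:BW}
There are $\nu\in(0,1)$ and $A_0>0$ such that $|u(z)-u(z')|\le C|z-z'|^\nu$ for all $z,z'\in\C$, and
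\[
|P(z)|e^{-nu(z)/2}\le Cn^{A_0}\|P\|,\qquad z\in\C,\quad\deg P\le n.
\]
\end{lemma}
\begin{proof}
Let $\nu<1$ be a H\"older exponent for $V$ within distance $1$ of $J$. For real $h$ with $|h|\le1$, the function $u(z+h)-u(z)$ is subharmonic off $J$ and vanishes at infinity. By \eqref{eq:EL} it is at most $V(x+h)-V(x)\le C|h|^\nu$ on $J$, and hence it is at most $C|h|^\nu$ everywhere. For $|h|>1$ the same bound follows from $u=2\log(1+|z|)+\bO(1)$. In each half-plane $u$ is the Poisson integral of its boundary values, so vertical increments obey the bound as well.

By the maximum principle, $|P|e^{-nu/2}$ attains its maximum $m$ over $\C$ at a point $x_0\in J$. Let $h=n^{-1/\nu}$. Then $|P|\le C|P(x_0)|$ on the disc of radius $h$ about $x_0$. Cauchy's estimate gives $|P(x)|\ge|P(x_0)|/2$ for $|x-x_0|\le ch$, and there $nV(x)\le nu(x_0)+C$. Thus $\|P\|^2\ge chm^2$.
\end{proof}

\subsection{The Riemann-Hilbert problem}
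From here to the end of Section~\ref{sec:asymp} we assume Conditions~\ref{c0}--\ref{c2}. The number $\rho\le\rho_0/4$ will be fixed in Lemma~\ref{lem:ext}. Let $\chi_0:\R\to[0,1]$ be smooth, equal to $1$ within distance $2\rho$ of $J$, and supported within distance $3\rho$. We first work with the $C^1$ weight $\chi_0e^{-nV}$, and mark its polynomials and leading coefficients with a check. Following Fokas, Its and Kitaev \cite{FIK}, let $\mathbf A$ have first column $(\check\pi_n,-2\pi i\check\kappa_{n-1}^2\check\pi_{n-1})^{T}$, and let its second column be the Cauchy transform $\frac1{2\pi i}\int(\cdot)\chi_0e^{-nV}\frac{dt}{t-z}$ of the first. Then
\[
\mathbf B:=e^{-n\ell\sigma_3/2}\mathbf A\,e^{-n(g-\ell/2)\sigma_3}
\]
solves the following problem.

\begin{rhp}\label{rhp}
Find a $2\times2$ matrix $\mathbf B(z)$ such that:
\begin{itemize}
\item[]\textbf{Analyticity.} $\mathbf B$ is analytic off $\R$ and continuous up to $\R$ from each side.
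\item[]\textbf{Jump Condition.} On $\R$,
\begin{equation}\label{eq:jump}
\mathbf B_+=\mathbf B_-\begin{pmatrix}e^{-in\theta}&\chi_0e^{-n\phi}\\0&e^{in\theta}\end{pmatrix}.
\end{equation}
\item[]\textbf{Normalization.} $\mathbf B(z)=\mathbb I+\mathbf B^{(1)}z^{-1}+\bO(z^{-2})$ as $z\to\infty$.
\end{itemize}
\end{rhp}
The first column of $\mathbf B$ is $\check{\mathbf p}_n$, and
\begin{equation}\label{eq:kappa}
e^{-n\ell}\check\kappa_n^{-2}=-2\pi iB^{(1)}_{12},\qquad e^{n\ell}\check\kappa_{n-1}^2=-\frac{B^{(1)}_{21}}{2\pi i}.
\end{equation}

\section{Extension of the External Field}
Differentiating \eqref{eq:ext} gives, off the real axis,
\begin{equation}\label{eq:dbarV}
\dbar\Phi=\dbar\tilde V=-\tfrac12\big[V'(x+y)-2V'(x)+V'(x-y)\big],\qquad\text{so}\qquad|\dbar\Phi|\le C\varpi(|y|).
\end{equation}
Here $\varpi$ stands for $\omega$ in general and for $\omega_*$ within distance $2\rho$ of an endpoint. If $V\in C^s$ with $s\le3$, we may instead take $\varpi(t)=t^{s-1}$. In every case $\varpi$ is nondecreasing and $\varpi(\lambda t)\le(1+\lambda)^2\varpi(t)$.

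\begin{lemma}\label{lem:ext}
If $\rho$ is small enough, $\Phi$ has the following properties.

\noindent\textbf{Property 1: Behavior near the support.} $\re\Phi(z)\le-c|y|\sqrt{d(z)}$ for $x\in J$ and $|y|\le2\rho$.

\noindent\textbf{Property 2: Behavior near a right endpoint.} The function
\[
k(z):=\frac{\Phi(z)\pm i\theta(\beta)}{(z-\beta)^{3/2}}
\]
extends continuously to the disc $|z-\beta|\le2\rho$, where $|k|\asymp1$ and $|\arg k|\le\pi/12$. Off the real axis, $|\dbar k|\le C\varpi(d)d^{-3/2}$.
\end{lemma}
\begin{proof}
For $x\in J$, \eqref{eq:EL} gives
\[
\re\Phi(z)=-\tfrac12\big[V(x+y)-2V(x)+V(x-y)\big]-\int\log\Big(1+\frac{y^2}{(x-t)^2}\Big)d\mu(t).
\]
By Condition~\ref{c1} the integral is at least $\mu([x-|y|,x+|y|])\log2\ge c|y|\sqrt{d(x)+|y|}$. The second difference is at most $|y|\omega(|y|)=o(|y|)$. When $d(x)\le\rho_0/2$ it is at most $|y|\omega_*(|y|)$, which is $o(|y|^{3/2})$ by the convergence of the integral in Condition~\ref{c2}. Property 1 follows.

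From either side, the boundary value of $k$ is $\phi(x)(x-\beta)^{-3/2}$ for $x>\beta$ and $2\pi\mu([x,\beta])(\beta-x)^{-3/2}$ for $x<\beta$. So $k$ is continuous in a punctured disc about $\beta$ and nonnegative on the real axis. The bound on $\dbar k$ comes from \eqref{eq:dbarV}. Consider
\[
k_1(z)=\frac1\pi\iint\frac{\dbar k(w)}{z-w}\,dA(w),
\]
integrated over the disc. The annulus $t<|w-\beta|<2t$ contributes a continuous function bounded by $C\omega_*(t)t^{-1/2}$. These bounds are summable over dyadic $t$, so $k_1$ is continuous. By Morera's theorem $k-k_1$ is analytic in the punctured disc. It is $o(|z-\beta|^{-3/2})$, so it has at most a simple pole at $\beta$. A pole is impossible, because $k\ge0$ on both sides of $\beta$. Hence $k$ is continuous at $\beta$, and $k(\beta)>0$ by Condition~\ref{c1}. Property 2 follows on shrinking $\rho$.
\end{proof}

In terms of $k$, with principal powers of $k$ and of $z-\beta$,
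\[
\xi=\tfrac n2k\,(z-\beta)^{3/2},\qquad\zeta=\Lambda\,(z-\beta),\qquad\Lambda:=(3nk/4)^{2/3}.
\]

\section{Construction of a Global Approximation}
We build a matrix $\hat{\mathbf B}$ that satisfies \eqref{eq:jump} exactly but is not analytic.

\subsection{Away from the endpoints}
Let $\chi(y)$ be smooth, equal to $1$ near $0$, and zero for $|y|\ge\rho/2$. For $d(z)\ge\rho$ set
\[
\mathbf P_\infty=\mathbf M\begin{pmatrix}1&0\\\pm\chi(y)e^{n\Phi}&1\end{pmatrix}\ \text{ if }x\in J,\qquad
\mathbf P_\infty=\mathbf M\begin{pmatrix}1&\mathbf 1_{y>0}\,\chi(y)\chi_0(x)e^{in\theta(x)-n\phi(x)}\\0&1\end{pmatrix}\ \text{ if }x\notin J.
\]
Wherever $\chi(y)\ne0$ we have $d(x)\ge\rho/2$. So $\mathbf P_\infty$ is $C^1$ off the real axis, and in the second formula the off-diagonal entry and its first derivatives are exponentially small. Since $\Phi_\pm=\mp i\theta$ on $J$, \eqref{eq:M} shows that $\mathbf P_\infty$ satisfies \eqref{eq:jump}.

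\subsection{Near an endpoint}
Let $\beta$ be a right endpoint and $|z-\beta|\le2\rho$. Put
\[
\mathbf U=\frac1{\sqrt2}\begin{pmatrix}1&i\\i&1\end{pmatrix},\qquad\mathbf D=e^{\pm in\theta(\beta)\sigma_3/2},\qquad
\mathbf H=\mathbf M\mathbf D\mathbf U^{-1}(z-\beta)^{\sigma_3/4}.
\]
By \eqref{eq:M}, $\mathbf H$ has no jump and is $\bO(|z-\beta|^{-1/2})$. Hence it is analytic, with determinant $1$, and $\mathbf H$ and $\mathbf H'$ are bounded uniformly in $n$. Define the entire matrices
\[
\boldsymbol\Psi_+=\sqrt{2\pi}\begin{pmatrix}y_0&-y_2\\-iy_0'&iy_2'\end{pmatrix},\qquad
\boldsymbol\Psi_-=\sqrt{2\pi}\begin{pmatrix}y_0&y_1\\-iy_0'&-iy_1'\end{pmatrix}.
\]
They have determinant $1$ and satisfy $\boldsymbol\Psi_+=\boldsymbol\Psi_-\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Set
\begin{equation}\label{eq:Pbeta}
\mathbf P_\beta=\mathbf H\,\Lambda^{\sigma_3/4}\,\boldsymbol\Psi_\pm(\zeta)\,e^{n\Phi\sigma_3/2},\qquad\pm y>0 .
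\end{equation}
The factors $\mathbf H$, $\Lambda$ and $\zeta$ are continuous across $\R$, and $\Phi_\pm=\phi\mp i\theta$. So $\mathbf P_\beta$ satisfies \eqref{eq:jump}.

Now let $|z-\beta|\ge\delta_n$, so that $|\zeta|\ge c$. Put $\mathbf T=\mathbb I$ if $|\arg(z-\beta)|\le3\pi/4$, and $\mathbf T=\left(\begin{smallmatrix}1&0\\\pm e^{n\Phi}&1\end{smallmatrix}\right)$ otherwise. In the second case $x\in J$, so $\mathbf T$ is bounded by Property 1. The arguments of $\zeta$ and $z-\beta$ differ by at most $\pi/18$. We may therefore apply the asymptotic series of the Airy functions, after writing $y_0=-y_1-y_2$ in the second case. The result is
\begin{equation}\label{eq:PR}
\mathbf P_\beta=\mathbf H(z-\beta)^{-\sigma_3/4}\mathbf R(\xi)\,\mathbf U\mathbf D^{-1}\mathbf T,\qquad
\mathbf R(\xi)=\mathbb I+\frac{\mathbf C}{\xi}+\bO(\xi^{-2}),\qquad\mathbf C=\frac{i}{72}\begin{pmatrix}0&5\\7&0\end{pmatrix}.
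\end{equation}
In each sector $\mathbf R$ is an analytic function of $\xi$ with determinant $1$, and its expansion may be differentiated. In particular,
\begin{equation}\label{eq:match}
\mathbf P_\beta-\mathbf P_\infty=\bO(1/n),\qquad\rho\le|z-\beta|\le2\rho .
\end{equation}
The reflection $V(x)\mapsto V(-x)$ replaces $\mathbf B(z)$ and $\mathbf M(z)$ by $\sigma_3\mathbf B(-z)\sigma_3$ and $\sigma_3\mathbf M(-z)\sigma_3$. It transports this construction, and every estimate below, to the left endpoints.

\subsection{Gluing}
For each endpoint $b$ choose a smooth $\chi_b:\C\to[0,1]$ that equals $1$ on $|z-b|\le\rho$ and is supported in $|z-b|<2\rho$. Put
\[
\hat{\mathbf B}=\sum_b\chi_b\mathbf P_b+\Big(1-\sum_b\chi_b\Big)\mathbf P_\infty .
\]
The jump condition is linear, so $\hat{\mathbf B}$ satisfies it. Also $\hat{\mathbf B}$ is continuous up to $\R$ from each side, equals $\mathbf M$ outside a fixed compact set, and has determinant $1+\bO(1/n)$ by \eqref{eq:match}.

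\section{A $\dbar$ Problem and Its Estimate}
For large $n$ define $\mathbf E=\mathbf B\hat{\mathbf B}^{-1}$ and $\mathbf W=-(\dbar\hat{\mathbf B})\hat{\mathbf B}^{-1}$. The matrix $\mathbf W$ is supported in a fixed compact set, and $\mathbf E$ solves the following problem.

\begin{dbp}
Find a $2\times2$ matrix $\mathbf E(z)$ such that:
\begin{itemize}
\item[]\textbf{Continuity.} $\mathbf E$ is continuous in $\C$.
\item[]\textbf{Deviation From Analyticity.} $\dbar\mathbf E=\mathbf E\mathbf W$ off the real axis.
\item[]\textbf{Normalization.} $\mathbf E(z)\to\mathbb I$ as $z\to\infty$.
\end{itemize}
\end{dbp}
Since $\mathbf B$ exists, we need only an a priori estimate. We make it in the frame
\[
\mathbf N(z)=\mathbf H(z)\,r(z)^{-\sigma_3/4}\ \text{ if }|z-\beta|<\rho,\qquad\mathbf N(z)=\mathbb I\ \text{ if }d(z)\ge\rho .
\]
Note that $\|\mathbf N^{\pm1}\|\le Cr^{-1/4}$. A subscript $0$ denotes conjugation by the frame, as in $\mathbf W_0=\mathbf N^{-1}\mathbf W\mathbf N$.

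\begin{lemma}\label{lem:W}
The matrix $\mathbf N^{-1}\hat{\mathbf B}$ is uniformly bounded, and the following estimates hold.
\begin{itemize}
\item[(i)] If $d\le\delta_n$, then $\|\mathbf W_0\|\le C\varpi(d)d^{-3/2}$.
\item[(ii)] If $\delta_n<d<\rho$, then $\mathbf W=\mathbf W^\sharp+\mathbf W^\flat$, where
\begin{gather}
\mathbf W^\sharp=\frac{n\,\dbar\tilde V}{2\xi^2}\,\mathbf H(z-\beta)^{-\sigma_3/4}\mathbf C\,(z-\beta)^{\sigma_3/4}\mathbf H^{-1},\label{eq:Wsharp}\\
\|\mathbf W_0^\sharp\|\le\frac{C\varpi(d)}{nd^3},\qquad
\|\mathbf W_0^\flat\|\le\frac{C\varpi(d)}{n^2d^{9/2}}+Cn\varpi(|y|)e^{-cn|y|\sqrt d}.\notag
\end{gather}
\item[(iii)] If $d\ge\rho$, then $\|\mathbf W_0\|\le C/n+Cn\varpi(|y|)e^{-cn|y|}$.
\end{itemize}
\end{lemma}
\begin{proof}
In case (i), $\mathbf N^{-1}\hat{\mathbf B}=(\delta_n\Lambda)^{\sigma_3/4}\boldsymbol\Psi_\pm(\zeta)e^{n\Phi\sigma_3/2}$. Here $|\delta_n\Lambda|\asymp1$, while $\zeta$ and $n\re\Phi$ are bounded, so each factor and its inverse are bounded. By Lemma~\ref{lem:ext} and $n\le d^{-3/2}$, the quantities $\dbar\Lambda/\Lambda$, $\dbar\zeta$ and $n\dbar\Phi$ are $\bO(\varpi(d)d^{-3/2})$. Since $\mathbf H$ is analytic, (i) follows.

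In case (ii) use \eqref{eq:PR}, in which $\mathbf N^{-1}\mathbf H(z-\beta)^{-\sigma_3/4}$ is unitary. Only $\mathbf R(\xi)$ and $\mathbf T$ fail to be analytic in $z$. We have
\[
\dbar\xi=\tfrac n2\dbar\tilde V,\qquad\mathbf R'\mathbf R^{-1}=-\mathbf C\xi^{-2}+\bO(\xi^{-3}),\qquad|\xi|\asymp nd^{3/2},
\]
and $\|\dbar\mathbf T\|\le Cn\varpi(|y|)e^{-cn|y|\sqrt d}$ by Property 1. This gives (ii).

In case (iii) the bound holds for $\dbar\mathbf P_\infty$ by Property 1, and for $\dbar\mathbf P_b$ by the computation just made. The terms containing $\dbar\chi_b$ are $\bO(1/n)$ by \eqref{eq:match}.
\end{proof}

\begin{theorem}\label{thm:B}
For large $n$ and all $z$, $\|\mathbf B(z)-\hat{\mathbf B}(z)\|\le C\Delta_n(z)\,r(z)^{-1/4}$.
\end{theorem}
\begin{proof}
As in the proof of Lemma~\ref{lem:ext}, the Cauchy transform of $\mathbf E\mathbf W$ is continuous. The theorems of Morera and Liouville give
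\begin{equation}\label{eq:int}
\mathbf E(z)=\mathbb I+\frac1\pi\iint\frac{\mathbf E(w)\mathbf W(w)}{z-w}\,dA(w).
\end{equation}
Let $X(z)=r(z)^{1/4}\|(\mathbf E(z)-\mathbb I)\mathbf N(z)\|$. This is a bounded function for each $n$. Since $\mathbf B-\hat{\mathbf B}=(\mathbf E-\mathbb I)\mathbf N\cdot\mathbf N^{-1}\hat{\mathbf B}$, it suffices to prove $X\le C\Delta_n$.

\smallskip\noindent\emph{Step 1: the kernel.} We claim that
\begin{equation}\label{eq:Gamma}
\Big(\frac{r(z)}{r(w)}\Big)^{1/4}\frac{\|\mathbf N(w)^{-1}\mathbf N(z)\|}{|z-w|}\le C\,\Gamma(z,w),\qquad
\Gamma(z,w):=\frac1{|z-w|}+\frac1{\sqrt{r(w)|z-w|}} .
\end{equation}
If $z$ and $w$ lie within $\rho$ of the same endpoint, then
\[
\Big(\frac{r(z)}{r(w)}\Big)^{1/4}\mathbf N(w)^{-1}\mathbf N(z)=\operatorname{diag}\big(1,r(w)^{-1/2}\big)\big(\mathbb I+\bO(|z-w|)\big)\operatorname{diag}\big(1,r(z)^{1/2}\big),
\]
and \eqref{eq:Gamma} follows from $r(z)\le r(w)+|z-w|$. Otherwise $r(w)\ge\rho/2$ or $|z-w|\ge\rho/2$, and the crude bound $Cr(w)^{-1/2}/|z-w|$ suffices.

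Now write $\mathbf E\mathbf W=\mathbf E\mathbf N\cdot\mathbf W_0\cdot\mathbf N^{-1}$ in \eqref{eq:int}. This gives
\begin{equation}\label{eq:X}
X(z)\le C(1+\sup X)\,I(z),\qquad I(z):=\iint\|\mathbf W_0(w)\|\,\Gamma(z,w)\,dA(w).
\end{equation}
So $X\le CI$ for large $n$, once we know that $\sup I\to0$.

\smallskip\noindent\emph{Step 2: dyadic decomposition.} The region $d\ge\rho$ contributes $\bO(n^{-1}+\varpi(1/n)\log n)$ to $I$. Cut the disc of radius $\rho$ about each endpoint into the core $d\le\delta_n$ and the annuli $t<d\le2t$, where $t=\lambda\delta_n$ and $\lambda=1,2,4,\dots$. For each piece let
\[
\Pi=\sup_z\iint\frac{\|\mathbf W_0(w)\|}{|z-w|}\,dA(w),
\]
and assign $t=\delta_n$ to the core. The integral of $\|\mathbf W_0\|$ over the piece is at most $Ct\Pi$. On the piece we always have $\Gamma\le2/|z-w|+1/t$, and we have $\Gamma\le C/\sqrt{t\,r(z)}$ if $r(z)\ge4t$. Hence the piece contributes to $I(z)$ at most
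\begin{equation}\label{eq:piece}
C\,\Pi\,\min\big\{1,\sqrt{t/r(z)}\big\}.
\end{equation}
For the core, Lemma~\ref{lem:W}(i) gives $\Pi\le C\int_0^{\delta_n}\varpi(\tau)\tau^{-3/2}d\tau$. For an annulus, Lemma~\ref{lem:W}(ii) gives $\Pi\le\Pi^\sharp+\Pi^\flat$, where
\begin{equation}\label{eq:Pi}
\Pi^\sharp\le\frac{C\varpi(\lambda\delta_n)}{\delta_n^{1/2}\lambda^{2}},\qquad
\Pi^\flat\le\frac{C\varpi(\lambda\delta_n)}{\delta_n^{1/2}\lambda^{7/2}}+\frac{C\varpi(\lambda^{-1/2}\delta_n)}{\delta_n^{1/2}\lambda^{1/2}}\log(2\lambda).
\end{equation}
To obtain the last term, integrate first in the horizontal direction, which gives $C\log(2+t/|\im(w-z)|)$. Then substitute $\im w=\eta/(n\sqrt t)$ and use
\[
\int_\R(1+|\eta|)^2e^{-c|\eta|}\log\Big(2+\frac{\lambda^{3/2}}{|\eta-\eta_0|}\Big)d\eta\le C\log(2\lambda),
\]
which holds uniformly in $\eta_0$.

\smallskip\noindent\emph{Step 3: summation.} For $\varpi=\omega_*$ we have $\omega_*(\lambda\delta_n)\le2\lambda\omega_*(\delta_n)$, so the bounds \eqref{eq:Pi} sum to $\bO(\omega_*(\delta_n)\delta_n^{-1/2})$. This is dominated by the bound for the core, and \eqref{eq:Dgen} follows.

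For $\varpi(t)=t^{s-1}$, the core has $\Pi\le C\delta_n^{s-3/2}$, and
\begin{equation}\label{eq:Pis}
\Pi^\sharp\le C\delta_n^{s-3/2}\lambda^{s-3},\qquad
\Pi^\flat\le C\delta_n^{s-3/2}\big(\lambda^{s-9/2}+\lambda^{-s/2}\log(2\lambda)\big).
\end{equation}
Put $\lambda_z=r(z)/\delta_n$ and insert these bounds in \eqref{eq:piece}. The core and the terms $\Pi^\flat$ give $\bO(\delta_n^{s-3/2}\lambda_z^{-1/2})$. The terms $\Pi^\sharp$ give $C\delta_n^{s-3/2}$ times
\[
\lambda_z^{-1/2}\ \ (s<\tfrac52),\qquad\lambda_z^{-1/2}\log(2\lambda_z)\ \ (s=\tfrac52),\qquad\lambda_z^{s-3}\ \ (\tfrac52<s<3),\qquad\log n\ \ (s=3).
\]
The contribution $n^{-1}+n^{1-s}\log n$ of the outer region is no larger. This proves \eqref{eq:Ds} for $s<3$, and it gives $I,X=\bO(n^{-1}\log n)$ for $s=3$.

\smallskip\noindent\emph{Step 4: removal of the logarithm for $s=3$.} Replacing $\mathbf E(w)$ by $\mathbb I$ in the integral in \eqref{eq:int} changes $X$ by at most $C\sup X\sup I=\bO(n^{-2}\log^2n)$. By Step 3, all that remains is $\bO(1/n)$, except possibly the contribution of $\mathbf W^\sharp$ on the annuli with $t\ge4r(z)$. Here we use that $\mathbf C$ is off-diagonal. On such an annulus, \eqref{eq:Wsharp} gives
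\[
\mathbf W^\sharp(w)=\frac1n\mathbf H(w)\begin{pmatrix}0&\bO(t^{-3/2})\\\bO(t^{-1/2})&0\end{pmatrix}\mathbf H(w)^{-1}.
\]
If the annulus surrounds the endpoint nearest to $z$, then $|z-w|\asymp t$ and
\[
r(z)^{1/4}\mathbf H(w)^{-1}\mathbf N(z)=(\mathbb I+\bO(t))\operatorname{diag}(1,r(z)^{1/2}).
\]
Its contribution to $X(z)$ is therefore at most $Cn^{-1}(\sqrt t+\sqrt{r(z)/t})$. If it surrounds another endpoint, then $|z-w|\ge c$ and the contribution is at most $Cn^{-1}\sqrt t$. Both bounds sum to $\bO(1/n)$.
\end{proof}

\section{Large-$n$ Asymptotics of the Orthogonal Polynomials}\label{sec:asymp}
\subsection{Proof of Theorem~\ref{thm:main}}
For $d(z)\ge\rho$, the first column of $\hat{\mathbf B}$ agrees with the expression in part 1 up to $\bO(1/n)$, by \eqref{eq:match} and Property 1. For $|z-\beta|\le\rho$ and $y\ge0$, \eqref{eq:Pbeta} shows that the first column is
\[
\sqrt{2\pi}\,e^{n\Phi/2}\,\mathbf M\mathbf D\mathbf U^{-1}(a,-ia')^T,
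\]
which is the expression in part 2. The difference $\mathbf B-\mathbf M$ is analytic near infinity, so Cauchy's formula on a large circle gives $\mathbf B^{(1)}-\mathbf M^{(1)}=\bO(\Delta_n(\infty))$. In view of Theorem~\ref{thm:B} and \eqref{eq:kappa}, this proves Theorem~\ref{thm:main} for the weight $\chi_0e^{-nV}$.

It remains to remove $\chi_0$. On the support of $1-\chi_0$ we have $\phi\ge c$, and $e^{-\phi}$ is integrable. By Lemma~\ref{lem:BW},
\[
\int(1-\chi_0)|P|^2e^{-nV}dx\le Cn^{2A_0}\|P\|^2\int(1-\chi_0)e^{-n\phi}dx\le e^{-cn}\|P\|^2,\qquad\deg P\le n.
\]
For $j\le n$, the extremal property of monic orthogonal polynomials now gives
\[
\check\kappa_j^{-2}\le\kappa_j^{-2}\le\|\check\pi_j\|^2\le(1+2e^{-cn})\check\kappa_j^{-2}.
\]
Hence $\|\check\pi_j-\pi_j\|^2=\|\check\pi_j\|^2-\kappa_j^{-2}\le2e^{-cn}\check\kappa_j^{-2}$. The two quantities in \eqref{eq:kappa} are bounded. Applying Lemma~\ref{lem:BW} to $\check\pi_j-\pi_j$ for $j=n-1,n$, we find that $\mathbf p_n-\check{\mathbf p}_n$ is exponentially small, uniformly in $z$. \qed

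\section{Applications to Random Matrix Theory}
In this section we assume only Conditions~\ref{c0} and \ref{c3}.

\subsection{Rescaling and a priori bounds}
In this subsection $t_n$ is any sequence with $t_n\asymp n^{-2/3}$. The sequence in Theorem~\ref{thm:edge} is one of these. Put
\[
L(z)=V(\beta)+L'(z-\beta),\qquad L'=2\int\frac{d\mu(t)}{\beta-t},\qquad z=\beta+t_n\zeta,
\]
and let $\mu_n$ be the image of $n\mu$ in the variable $\zeta$. Define $v_n(\tau)=n(V-L)(\beta+t_n\tau)$ and
\[
G_n(\zeta)=n(u-\re L)(z)=2\int\Big[\log\Big|1-\frac\zeta\tau\Big|+\re\frac\zeta\tau\Big]d\mu_n(\tau).
\]
Then $v_n\ge G_n$ on $\R$, with equality on $[-\epsilon_0/t_n,0]$. Let $\mathcal F_n$ be the space of functions $F(\zeta)=t_n^{1/2}P(z)e^{-nL(z)/2}$ with $\deg P<n$, normed by
\[
\|F\|_n^2=\int|F|^2e^{-v_n}d\tau=\|P\|^2 .
\]
Its reproducing kernel at real points extends to an entire function $\mathcal K_n(\zeta,\eta)$, and
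\begin{equation}\label{eq:Kscaled}
t_nK_n(\beta+t_n\zeta,\beta+t_n\eta)=e^{-(v_n(\zeta)+v_n(\eta))/2}\,\mathcal K_n(\zeta,\eta),\qquad\zeta,\eta\in\R .
\end{equation}

\begin{lemma}\label{lem:G}
Let $R_n=\epsilon_0/(4t_n)$. The functions $G_n$ are locally equicontinuous, and $|G_n(\zeta)|\le C|\zeta|^{3/2}$ for $|\zeta|\le R_n$. There is $B\ge1$ such that, for all $\zeta\in\C$,
\begin{equation}\label{eq:osc}
|G_n(\zeta)-G_n(\zeta')|\le C\quad\text{if}\quad|\zeta-\zeta'|\le h(\zeta):=(2+|\zeta|)^{-B}.
\end{equation}
\end{lemma}
\begin{proof}
For $|\zeta|\le2R_n$,
\[
|\nabla G_n(\zeta)|\le2\int\frac{|\zeta|\,d\mu_n(\tau)}{|\tau||\tau-\zeta|}\le C|\zeta|^{1/2}\log\Big(2+\frac{|\zeta|}{|\im\zeta|}\Big).
\]
Indeed, $d\mu_n\le C|\tau|^{1/2}d\tau$ for $|\tau|<4R_n$, and the rest of $\mu_n$ contributes $\bO(nt_n^2|\zeta|)=\bO(|\zeta|^{1/2})$. Integrate this bound along paths made of one horizontal and two vertical segments, and use $G_n(0)=0$. We obtain $|G_n|\le C|\zeta|^{3/2}$, and also
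\[
|G_n(\zeta)-G_n(\zeta')|\le C(1+|\zeta|)^{1/2}\,\epsilon\log\Big(2+\frac{1+|\zeta|}\epsilon\Big),\qquad|\zeta|\le R_n,\quad|\zeta-\zeta'|\le\epsilon\le1.
\]
This gives equicontinuity, and \eqref{eq:osc} for $|\zeta|\le R_n$. For $|\zeta|>R_n$, Lemma~\ref{lem:BW} bounds the difference by $Cn(t_nh(\zeta))^\nu\le Cnt_n^{(B+1)\nu}$. This is bounded if $(B+1)\nu\ge3/2$.
\end{proof}

\begin{lemma}\label{lem:upper}
There is $A$ such that $|F(\zeta)|\le C(1+|\zeta|)^Ae^{G_n(\zeta)/2}\|F\|_n$ for all $F\in\mathcal F_n$ and $\zeta\in\C$.
\end{lemma}
\begin{proof}
Let $\|F\|_n=1$ and $A=\max\{B/2,3A_0/2\}$. Consider the continuous function
\[
q=|F|\,e^{-G_n/2}\,|1+\sqrt\zeta|^{-2A},
\]
and note that $|1+\sqrt\zeta|^2\asymp1+|\zeta|$. Lemma~\ref{lem:BW} gives $q\le C$ for $|\zeta|\ge R_n$. In the disc $|\zeta|<R_n$ cut along $[-R_n,0]$, the function $\log q$ is subharmonic. So we may assume that $q$ attains its maximum over $\C$ at a point $\tau_0\in[-R_n,0]$.

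By \eqref{eq:osc}, $|F|\le C|F(\tau_0)|$ on the disc of radius $h(\tau_0)$ about $\tau_0$. By Cauchy's estimate, $|F|\ge|F(\tau_0)|/2$ on $[\tau_0-ch(\tau_0),\tau_0]$. On this interval $v_n=G_n\le G_n(\tau_0)+C$. Hence $1\ge ch(\tau_0)|F(\tau_0)|^2e^{-G_n(\tau_0)}$, and therefore $q(\tau_0)\le C$.
\end{proof}

Applied to an orthonormal basis of $\mathcal F_n$, the lemma shows that the $\mathcal K_n$ form a normal family on $\C^2$, whose limits have order at most $3/2$ in each variable.

\subsection{Convergence to the Airy space}
In this subsection we assume (a) and take $t_n$ as in Theorem~\ref{thm:edge}. To the left of $\beta$ we have $V=u=L+\bO(|x-\beta|^{3/2})$ by Lemma~\ref{lem:G}. So the affine function in (a) is our $L$, and $v_n\to0$ locally uniformly.

Any locally uniform limit $G$ of the $G_n$ is then harmonic off $(-\infty,0]$, vanishes on that half-line, and satisfies $|G|\le C|\zeta|^{3/2}$. Odd reflection in the imaginary axis extends $G(w^2)$ to a harmonic function on $\C$ bounded by $C|w|^3$. Hence $G$ is a multiple of $\re\zeta^{3/2}$. The Laplacian of $G_n$ is $4\pi\mu_n$, and $\mu_n([-1,0])=2/(3\pi)$. This fixes the multiple, and we conclude that
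\begin{equation}\label{eq:Glim}
G_n\to-\tfrac43\re\zeta^{3/2}\ \text{ locally uniformly},\qquad\mu_n\to\pi^{-1}|\tau|^{1/2}\mathbf 1_{\tau<0}\,d\tau\ \text{ vaguely}.
\end{equation}

The Airy transform $(Tf)(\tau)=\int\Ai(\tau+t)f(t)\,dt$ is a unitary involution of $L^2(\R)$. The Airy space $\mathcal H=T(L^2(0,\infty))$ consists of entire functions and has reproducing kernel $K_{\Ai}$ (see \cite{LLairy} for a study of this space). Let $0>a_1>a_2>\cdots$ be the zeros of $\Ai$. The functions $\Ai(t+a_j)$ are the Dirichlet eigenfunctions of $-d^2/dt^2+t$ on $(0,\infty)$. Their transforms, once normalized, are
\[
f_j(\zeta)=\frac{\Ai(\zeta)}{\zeta-a_j},
\]
and these form an orthonormal basis of $\mathcal H$.

\begin{lemma}\label{lem:inH}
If $F$ is entire, $F\in L^2(\R)$, and $|F(\zeta)|\le C(1+|\zeta|)^A|e^{-\frac23\zeta^{3/2}}|$, then $F\in\mathcal H$.
\end{lemma}
\begin{proof}
It suffices to show that $\int F\,Tf\,d\tau=0$ for $f\in C_c^\infty(-\infty,0)$. We have $Tf=-Y_1-Y_2$, where $Y_j(\zeta)=\int y_j(\zeta+t)f(t)\,dt$. For $\im\zeta\ge0$ and $t\le0$,
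\[
|y_2(\zeta+t)|\le C|e^{\frac23(\zeta+t)^{3/2}}|\le C|e^{\frac23\zeta^{3/2}}|,
\]
because $\re(\zeta+t)^{3/2}$ is nondecreasing in $t$. By Airy's equation, multiplying $Y_2$ by $\zeta$ amounts to replacing $f$ by $f''-tf$. So $FY_2$ decays faster than any power in the closed upper half-plane, and $\int_\R FY_2=0$ by Cauchy's theorem. The lower half-plane gives $\int_\R FY_1=0$.
\end{proof}

\begin{lemma}\label{lem:recover}
There is a dense subspace $\mathcal D\subset\mathcal H$ with the following property. Each $F\in\mathcal D$ is the locally uniform limit of functions $F_n\in\mathcal F_n$ satisfying $|F_n(\tau)|^2e^{-v_n(\tau)}\le C_F(1+|\tau|)^{-4}$ on $\R$.
\end{lemma}
\begin{proof}
Let $m_j=\frac2{3\pi}|a_j|^{3/2}$, so that $m_j=j+\bO(1)$. For each $j$ with $m_j<\mu_n((-\infty,0])$ choose $\tau_{j,n}<0$ with $\mu_n([\tau_{j,n},0])=m_j$. For each positive integer $j<\mu_n([0,\infty))$ choose a point $\tau>0$ with $\mu_n([0,\tau])=j$. Let $\nu_n$ be the counting measure of all the chosen points, and put
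\[
Q_n(\zeta)=e^{-nL't_n\zeta/2}\prod_{\tau\in\operatorname{supp}\nu_n}(1-\zeta/\tau).
\]
There are at most $n+C_0$ factors, with $C_0$ independent of $n$. The mass that $\nu_n-\mu_n$ gives to the interval between $0$ and $\tau$ is $\bO(\min\{1,|\tau|^{3/2}\})$. Integration by parts on each half-line gives, for nonreal $\zeta$,
\begin{align*}
\log|Q_n(\zeta)|-\tfrac12G_n(\zeta)&=\int\log|1-\zeta/\tau|\,d(\nu_n-\mu_n)(\tau)
\le C\int\frac{\min\{1,|\tau|^{3/2}\}\,|\zeta|}{|\tau||\tau-\zeta|}\,d\tau\\
&\le C\log(2+|\zeta|)+C\log(2+1/|\im\zeta|).
\end{align*}
The zeros of $Q_n$ are real, so $|Q_n(\zeta)|\le|Q_n(\zeta+ih(\zeta))|$ for $\im\zeta\ge0$. Using \eqref{eq:osc} and symmetry, we find $A_1$ such that
\begin{equation}\label{eq:Q}
|Q_n(\zeta)|\le C(1+|\zeta|)^{A_1}e^{G_n(\zeta)/2},\qquad\zeta\in\C .
\end{equation}
By \eqref{eq:Glim}, $\tau_{j,n}\to a_j$, while the positive zeros escape to infinity. Any limit $Q$ of the normal family $Q_n$ therefore has $Q(0)=1$, has order at most $3/2$, and has exactly the zeros of $\Ai$. By Hadamard's theorem $Q=e^{b\zeta}\Ai(\zeta)/\Ai(0)$ with $b$ real. The limit of \eqref{eq:Q} forces $b\le0$ on the positive axis and $b\ge0$ on the negative axis. Thus $Q_n\to\Ai/\Ai(0)$.

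Fix an integer $m>\max\{C_0,A_1+2\}$. Let $\mathcal D$ consist of the finite sums $F=\sum_{j\le l}c_jf_j$ with $\sum c_ja_j^i=0$ for $0\le i<m$. If an element of $\mathcal H$ is orthogonal to $\mathcal D$, then its coefficients in the basis $f_j$ are the values of a polynomial at the points $a_j$. They are square summable, so they vanish. Hence $\mathcal D$ is dense.

Each $F\in\mathcal D$ has the form $\Ai(\zeta)S(\zeta)/\prod_{j\le l}(\zeta-a_j)$, where $S$ is a polynomial of degree less than $l-m$. Put
\[
F_n(\zeta)=\Ai(0)\,Q_n(\zeta)\,S(\zeta)\Big/\prod_{j\le l}(\zeta-\tau_{j,n}).
\]
The polynomial part of $F_n$ has degree less than $n$, so $F_n\in\mathcal F_n$. Also $F_n\to F$ locally uniformly. The required bound follows from \eqref{eq:Q} and $G_n\le v_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:edge}}
Assume (a), and fix $\eta\in\R$. By Lemma~\ref{lem:upper}, the norms $\|\mathcal K_n(\cdot,\eta)\|_n^2=\mathcal K_n(\eta,\eta)$ are bounded. Along a subsequence, $\mathcal K_n(\cdot,\eta)$ converges locally uniformly to an entire function $F_\eta$. Since $v_n\to0$, the functions $\mathcal K_n(\cdot,\eta)e^{-v_n/2}$ converge to $F_\eta$ weakly in $L^2(\R)$. Lemmas~\ref{lem:upper} and \ref{lem:inH} and \eqref{eq:Glim} show that $F_\eta\in\mathcal H$.

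For $F\in\mathcal D$, the functions $F_ne^{-v_n/2}$ of Lemma~\ref{lem:recover} converge to $F$ strongly in $L^2(\R)$. We may therefore pass to the limit in
\[
F_n(\eta)=\int F_n(\tau)\,\mathcal K_n(\tau,\eta)\,e^{-v_n(\tau)}d\tau,
\]
obtaining $F(\eta)=\int FF_\eta\,d\tau$. Since $\mathcal D$ is dense, $F_\eta=K_{\Ai}(\cdot,\eta)$. By normality, $\mathcal K_n\to K_{\Ai}$ locally uniformly on $\C^2$. Now \eqref{eq:Kscaled} gives (b), which implies (c).

Assume (c), and rescale by the sequence given there. From any subsequence extract a further one along which $\mathcal K_n\to\mathcal K$. By \eqref{eq:Kscaled} on the diagonal, $e^{v_n(\tau)}\to\mathcal K(\tau,\tau)/K_{\Ai}(\tau,\tau)$ locally uniformly. The limit is positive because $v_n\ge G_n\ge-C|\tau|^{3/2}$. So $v_n\to v$ locally uniformly, where $v$ is continuous and $v(0)=0$. Then \eqref{eq:Kscaled} with $\eta=0$ shows that the meromorphic function
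\[
f(\zeta)=\mathcal K(\zeta,0)/K_{\Ai}(\zeta,0)
\]
equals $e^{v/2}$ on $\R$. In particular it has no real zeros or poles.

By the Christoffel-Darboux formula, $\mathcal K_n(\cdot,0)$ has only real zeros, and by Hurwitz's theorem so does $\mathcal K(\cdot,0)$. The zeros of $K_{\Ai}(\cdot,0)$ are real too, being eigenvalues of a self-adjoint Robin problem for Airy's equation. Thus $f$ is entire and has no zeros. It is a quotient of entire functions of order at most $3/2$, so it has order at most $3/2$. Hadamard's theorem gives $v(\tau)=b\tau$. For $\tau<0$ we have $|v(\tau)|=\lim|G_n(\tau)|\le C|\tau|^{3/2}$, so $b=0$.

Hence $v_n\to0$ locally uniformly along the full sequence. For $x$ near $\beta$, choose $n$ with $n^{-2/3}\asymp|x-\beta|$. Then $V(x)-L(x)=o(1/n)=o(|x-\beta|^{3/2})$, which is (a). \qed

\subsection{Proof of Theorem~\ref{thm:TW}}
For $\tau\ge0$ we have $n\phi(\beta+t_n\tau)=v_n(\tau)-G_n(\tau)\to\frac43\tau^{3/2}$ locally uniformly. Together with the positivity and growth of $\phi$, this gives $\phi(\beta+t)\ge c\min\{t^{3/2},\log(1+t)\}$ for all $t>0$. For any fixed $m$ and large $n$ we have $(1+t_n\tau)^n\ge(1+\tau)^m$. So Lemma~\ref{lem:upper} yields, for large $n$,
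\begin{equation}\label{eq:tail}
|F(\tau)|^2e^{-v_n(\tau)}\le C(1+\tau)^{-4}\|F\|_n^2,\qquad\tau\ge0,\quad F\in\mathcal F_n .
\end{equation}
Consequently the kernel \eqref{eq:Kscaled} is at most $C(1+\tau)^{-4}$ on the diagonal for $\tau\ge0$. By Hadamard's inequality and dominated convergence, the Fredholm series for $\mathbf{Prob}(\lambda_{\max}\le\beta+t_nx)$ converges to that for $F_{\mathrm{TW}}(x)$.

Let $\beta+t_n\lambda_n$ be the largest zero of $p_n$. By Gauss quadrature, $\lambda_n$ is the maximum of $\int\tau|F|^2e^{-v_n}d\tau$ over unit vectors $F\in\mathcal F_n$. It is attained by
\[
F_n^*=\mathcal K_n(\cdot,\lambda_n)/\mathcal K_n(\lambda_n,\lambda_n)^{1/2},
\]
and $(\zeta-\lambda_n)F_n^*(\zeta)$ is a constant multiple of $p_n(\beta+t_n\zeta)e^{-nL't_n\zeta/2}$. The numbers $\lambda_n$ are bounded above by \eqref{eq:tail} and below by Lemma~\ref{lem:recover}. Along a subsequence with $\lambda_n\to\lambda$, the functions $(\zeta-\lambda_n)F_n^*$ converge to a nonzero multiple of
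\[
\Ai(\zeta)\Ai'(\lambda)-\Ai'(\zeta)\Ai(\lambda).
\]
By \eqref{eq:tail} and the boundedness of $\lambda_n$, the integrals $\int_{-\infty}^0|\tau||F_n^*|^2e^{-v_n}d\tau$ are bounded. Fatou's lemma gives $\int_{-\infty}^0|\tau|K_{\Ai}(\tau,\lambda)^2d\tau<\infty$. But $\Ai(\tau)^2/|\tau|$ is integrable at $-\infty$ and $\Ai'(\tau)^2/|\tau|$ is not. So $\Ai(\lambda)=0$, and the limit is a nonzero multiple of $\Ai$. Dividing by the value at $\zeta=0$ completes the proof. \qed

\section{Optimality of the Error Terms}
We prove Theorem~\ref{thm:sharp}. A superscript $0$ refers to $V_0$, and unmarked quantities refer to $V_s$. Since $V_s\ge V_0$ with equality on $[-1,1]$, the conditions \eqref{eq:EL} hold for both fields with the same $\mu$ and $\ell$.

\subsection{Proof of \eqref{eq:sharp}}
Put $\epsilon(y)=1-e^{-n(y-1)_+^s}$ and $I_n=[1+\delta_n,1+2\delta_n]$. On $I_n$ we have $\epsilon\ge cn^{1-2s/3}$. Theorems~\ref{thm:main} and \ref{thm:edge}, applied to $V_0$, give
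\begin{equation}\label{eq:herm}
p_n^0(y)e^{-nV_0(y)/2}\asymp n^{1/6},\qquad K_n^0(1,y)\asymp n^{2/3},\qquad1\le y\le1+2\delta_n .
\end{equation}
The extremal property of $\pi_n$ gives
\[
\kappa_n^{-2}\le\int(\pi_n^0)^2e^{-nV_s}dy=(\kappa_n^0)^{-2}\Big[1-\int(p_n^0)^2e^{-nV_0}\epsilon\,dy\Big].
\]
The integral over $I_n$ is at least $cn^{-2(s-1)/3}$. This proves the second inequality in \eqref{eq:sharp}.

For the first, note that the zeros of $p_j^0$ with $j\le n$ lie below $1$. Indeed, the $n\times n$ Jacobi matrix has zero diagonal and off-diagonal entries $\sqrt{j/(4n)}<1/2$. For real $P\ne0$ of degree less than $n$ it follows that
\[
\int(y-1)P^2e^{-nV_s}dy\le\int(y-1)P^2e^{-nV_0}dy<0,
\]
so the zeros of $\pi_n$ lie below $1$ as well. Expanding $\pi_n-\pi_n^0$ in the polynomials $p_j^0$, and using the orthogonality of $\pi_n$, we obtain
\[
\pi_n(x)-\pi_n^0(x)=\int_1^\infty\sum_{j<n}p_j^0(x)p_j^0(y)\,\pi_n(y)\,\epsilon(y)\,e^{-nV_0(y)}dy .
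\]
For $x\ge1$ the integrand is nonnegative, so $\pi_n\ge\pi_n^0$ on $[1,\infty)$. Take $x=1$, replace $\pi_n(y)$ by $\pi_n^0(y)$, and keep only $I_n$. By \eqref{eq:herm}, $\pi_n(1)/\pi_n^0(1)-1\ge cn^{2/3}\delta_nn^{1-2s/3}=cn^{1-2s/3}$.

\subsection{The orders $n^{-1}$ and $n^{-1}\log n$}
For $V_0$, Stirling's formula gives
\[
(\kappa_n^0)^{-2}=\sqrt{\frac\pi{2n}}\,\frac{n!}{(4n)^n}=\pi(4e)^{-n}\Big(1+\frac1{12n}+\bO(n^{-2})\Big).
\]
So the error has exact order $1/n$.

Now let $f(x)=(1-x)_+^{5/2}$ and $V=b_2x^2+b_1x+\epsilon f$, where $\epsilon>0$ is a small constant. The equations \eqref{eq:ends} with $[\alpha,\beta]=[-1,1]$ are linear in $b_1,b_2$ and have a solution with $b_2$ near $2$. With this choice $V$ is convex, $V\in C^{5/2}$, and $J=[-1,1]$. By \eqref{eq:kappa} and \eqref{eq:int}, the error in the formula for $e^{-n\ell}\kappa_n^{-2}$ is $-2i\iint(\mathbf E\mathbf W)_{12}\,dA$, up to an exponentially small term.

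We have $\|\mathbf E\mathbf W\|\le Cr^{-1/2}\|\mathbf W_0\|$, so each dyadic piece contributes $\bO(\sqrt t\,\Pi)$. Use \eqref{eq:Pis} with $s=5/2$ at the endpoint $1$, and with $s=3$ at $-1$. All contributions, including that of the region $d\ge\rho$, then total $\bO(1/n)$, except that of $\mathbf W^\sharp$ near $1$. This last one is $\bO(1/n)$ on each annulus. At a cost of $o(n^{-1}\log n)$ we may therefore, in this term, replace $\mathbf E$ by $\mathbb I$, $\mathbf H$ by $\mathbf H(1)$ and $k$ by $k(1)$, and discard the entry $C_{21}$. The extension \eqref{eq:ext} of a quadratic is analytic. So by \eqref{eq:Wsharp}, what remains is a nonzero constant times
\[
\frac{H_{11}(1)^2}{n}\iint_{\delta_n<|w-1|<\rho}\frac{\dbar\tilde f(w)}{(w-1)^{7/2}}\,dA(w).
\]
Here $H_{11}(z)=(z+1)^{1/4}/\sqrt2$ does not vanish at $1$. The function $\tilde f(w)(w-1)^{-7/2}$ is homogeneous of degree $-1$ about $w=1$. In Stokes' formula the two circles therefore cancel, and the cut contributes a nonzero multiple of $\int_{\delta_n}^\rho dt/t$. The error has exact order $n^{-1}\log n$. \qed

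\section*{Appendix: Convex External Fields}
Let $V$ be convex and of class $C^s$ with $s>3/2$. We check Condition~\ref{c1}. By \cite[Chapter IV]{ST}, $J$ is a single interval $[\alpha,\beta]$. With $R(t)=\sqrt{(t-\alpha)(\beta-t)}$, its endpoints are determined by
\begin{equation}\label{eq:ends}
\int_\alpha^\beta\frac{V'(t)}{R(t)}\,dt=0,\qquad\int_\alpha^\beta\frac{tV'(t)}{R(t)}\,dt=2\pi,
\end{equation}
and the density is
\[
\frac{d\mu}{dx}=\frac{R(x)}{2\pi^2}\int_\alpha^\beta\frac{V'(t)-V'(x)}{t-x}\,\frac{dt}{R(t)} .
\]
The difference quotient is at least $|V'(t)-V'(x)|/(\beta-\alpha)$, and $V'$ is not constant on $J$ by \eqref{eq:ends}. So the integral is bounded below, and $d\mu\ge c\sqrt{d(x)}\,dx$ on $J$. On each component of $\R\setminus J$, the function $\phi=V-u$ is strictly convex and nonnegative, and it vanishes at the finite end. Hence it is positive there. Thus Theorem~\ref{thm:main} applies to every convex field of class $C^s$ with $3/2<s\le3$.

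\end{document}
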